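\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\co}{\colon}
\newcommand{\kalg}{k\text{-}\mathbf{alg}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\NN}{\mathbb N}
\newcommand{\tB}{\widetilde B}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Cent}{Ctd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{blank}[theorem]{}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

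\begin{document}

\title{Derivations of arbitrary \'etale forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neher and Pianzola determined the derivations of an \'etale form of an algebra $A$ with values in a dimodule. We remove their retraction, perfectness and flatness hypotheses. Over a field we also remove finite-dimensionality: the result holds for every $A$ of countable dimension, indeed of dimension less than the bounding number. It fails for an algebra whose dimension is the dominating number. The main result is Theorem~\ref{main}.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a finite-dimensional simple complex Lie algebra and $R$ a commutative $\mathbb C$-algebra. Every derivation of $\g\ot R$ is the sum of an inner derivation and a derivation of $R$ \cite{BM,Block}. The twisted analogues of $\g\ot R$ include the multiloop algebras, from which most extended affine Lie algebras are built, and for them it is no longer clear that derivations of $R$ lift. Azam \cite{Az} proved that they do for multiloop algebras. Pianzola \cite[\S4]{P} proved it for \'etale forms given by a cocycle whose coefficients are killed by all derivations of $R$.

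Neher and Pianzola \cite{NP} placed the question in a wider setting. Let $A$ be an algebra over a ring $k$, let $S/R$ be an \'etale covering of $k$-algebras, and let $B$ be an $R$-algebra with $B\ot_RS\simeq A\ot_kS$. Their main result \cite[Th.~2.7]{NP} is the decomposition
\begin{equation}\label{dec}
\Der_k(B,N)\simeq \Der_R(B,N)\oplus\Der_k\big(R,\Cent_k(B,N)\big)
\end{equation}
for a dimodule $N$. They assume that $A$ is perfect and finitely presented as a $k$-module, that $R$ is flat over $k$, and that there is a retraction of dimodules $N\ot_RS\to N$.\footnote{This is condition (vi) of \cite[2.4]{NP}. The statement of the theorem lists only (i)--(iv), but the section is constructed from the map in (vi), and the proof uses that this map is the identity on $N$.} A retraction exists when $S/R$ is finite. It need not exist even for a Zariski covering, and it is a real restriction on $B$ (Remark~\ref{isotrivial}).

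Theorem~\ref{main} establishes \eqref{dec} for all $R$, all \'etale coverings and all $N$, without perfectness, in each of two situations. In the first, $k$ is any ring and $A$ is finitely presented as a module. In the second, $k$ is a field and $\dim_kA$ is less than the bounding number $\bb$. Since $\bb$ is uncountable, this covers forms of Kac--Moody, Witt and Weyl algebras. The proof has four steps.

\smallskip
(a) The decomposition for all $N$ at once amounts to the splitting of one square-zero extension $E(B)\to B$.

\smallskip
(b) Because $S/R$ is \'etale, this extension splits over $S$. The obstruction to descending a splitting is a cohomology class.

\smallskip
(c) If $A$ is finitely presented, the class lies in the cohomology of an Amitsur complex and vanishes.

\smallskip
(d) If $A$ is infinite-dimensional, we replace the missing retraction by a sequence of approximate ones and kill the class by an infinite series of corrections. The bound on the dimension makes the series finite at each element of $B$.

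\smallskip
It is natural to hope that \eqref{dec} holds with no hypothesis on $A$. We show in \S\ref{sec:limits} that it does not. Over any field it fails for a central associative algebra whose dimension is the dominating number $\dd\le 2^{\aleph_0}$. Our bound is therefore exact whenever $\bb=\dd$, and the case of dimension $\aleph_1$ is independent of ZFC. We do not decide the range $\bb\le\dim_kA<\dd$, which is nonempty in some models of set theory. We also show that the base field cannot be replaced by a ring in the countable case. Finally, for finite-dimensional $A$, the \'etale coverings can be replaced by all faithfully flat ones if and only if $\bAut(A)$ is smooth.

For perfect $B$, steps (a)--(c) adapt a classical argument going back to Atiyah \cite{At}: connections form a torsor, which is trivial over an affine base. See \cite[\S1.2]{BrM} for its form for reductive group schemes. Describing connections by sections of $R\ot_kB\to B$ is an idea from \cite{CQ}. Step (d) is modelled on the iteration in the open mapping theorem, and is akin to the descent of projectivity in \cite{RG}. Inverse systems indexed by $\NN^\NN$, which we use in \S\ref{sec:limits}, are familiar from \cite{MP}. We have not found step (d), or the counterexamples of Propositions~\ref{large} and \ref{ring}, in the literature.

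\medskip
Our terminology is that of \cite{NP}. The letter $k$ denotes a commutative ring, $\kalg$ is the category of commutative associative unital $k$-algebras, and $R\in\kalg$. An \emph{algebra} is a module with a bilinear product, subject to no identities. The span of all products in $B$ is $B'$, and $B$ is \emph{perfect} if $B=B'$. Unadorned tensor products are over $R$. A subscript $S$ indicates base change to $S$. An \emph{\'etale covering} is a faithfully flat, finitely presented, formally \'etale ring extension. For $S/R$ faithfully flat, an \emph{$S/R$-form} of a $k$-algebra $A$ is an $R$-algebra $B$ with $B_S\simeq A_S$ as $S$-algebras.

\section{Dimodules and extensions}\label{sec:dimod}

In this section $B$ is an arbitrary $R$-algebra.

\subsection{The map $\eta$}
A \emph{$(B,R)$-dimodule} is an $R$-module $N$ with $R$-bilinear maps $B\times N\to N$ and $N\times B\to N$. We write $\Der_k(B,N)$ for the $k$-linear maps $d\co B\to N$ such that $d(b_1b_2)=d(b_1)\cdot b_2+b_1\cdot d(b_2)$. We write $\Cent_k(B,N)$ for the $k$-linear maps $\chi$ such that $\chi(b_1b_2)=\chi(b_1)\cdot b_2=b_1\cdot\chi(b_2)$. An element of $\Der_k(R,\Cent_k(B,N))$ is a $k$-linear map $D\co R\to\Cent_k(B,N)$ satisfying
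\begin{equation}\label{leib}
D(r_1r_2)(b)=D(r_1)(r_2b)+r_1D(r_2)(b).
\end{equation}
All these spaces are $R$-modules through $N$. By \cite[Prop.~2.1]{NP} there is an exact sequence
\begin{equation}\label{seq}
0\to\Der_R(B,N)\to\Der_k(B,N)\xrightarrow{\ \eta_{B,N}\ }\Der_k\big(R,\Cent_k(B,N)\big),
\end{equation}
where $\eta_{B,N}(d)(r)(b)=d(rb)-rd(b)$. Its maps are $R$-linear. We say that $d$ \emph{lifts} $\xi\in\Der_k(R)$ if $N=B$ and $d(rb)=\xi(r)b+rd(b)$ for all $r$ and $b$. Every $\xi$ has a lift if $\eta_{B,B}$ is surjective.

\subsection{Two extensions of $B$}
An \emph{extension} of $B$ will mean a surjection of $R$-algebras $F\to B$ whose kernel $N$ has zero product. Then $N$ is a $(B,R)$-dimodule. The extension \emph{splits} if it has a section which is a homomorphism of $R$-algebras.

Let $I$ be the kernel of the multiplication $R\ot_kR\to R$, and put $\Omega=I/I^2$. The algebra $\tB=R\ot_kB$ is an algebra over $R\ot_kR$, and we regard it as an $R$-algebra through the left factor. The map $\mu\co\tB\to B$, $r\ot b\mapsto rb$, has kernel $I\tB$. The products of two elements of this kernel span the ideal $I^2\tB'$. We thus have two extensions of $B$,
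\[
E(B)=\tB/I^2\tB'\quad\text{and}\quad J(B)=\tB/I^2\tB ,
\]
which coincide if $B$ is perfect. The sequence $0\to\Omega\to(R\ot_kR)/I^2\to R\to0$ splits as a sequence of right $R$-modules. Hence the kernel of $J(B)\to B$ is the dimodule $B\ot\Omega$, on which $B$ acts through the first factor.

\begin{prop}\label{crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] The extension $E(B)\to B$ splits.
\item[(ii)] The maps $\eta_{B,N}$ have $R$-linear sections which are natural in $N$.
\item[(iii)] The map $\eta_{B,N}$ is surjective for every $(B,R)$-dimodule $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Given $D\in\Der_k(R,\Cent_k(B,N))$, define $\lambda_D\co\tB\to N$ by $\lambda_D(r\ot b)=D(r)(b)$. This is the formula used for untwisted algebras in \cite[Lemma~2.2]{NP}. By \eqref{leib} and the definition of the centroid,
\[
D(r_1r_2)(b_1b_2)=D(r_1)(b_1)\cdot(r_2b_2)+(r_1b_1)\cdot D(r_2)(b_2).
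\]
This identity and \eqref{leib} say that, for $x,y\in\tB$ and $r\in R$,
\begin{equation}\label{lam}
\lambda_D(xy)=\lambda_D(x)\cdot\mu(y)+\mu(x)\cdot\lambda_D(y),\qquad
\lambda_D(rx)=D(r)(\mu(x))+r\lambda_D(x).
\end{equation}
In particular $\lambda_D$ kills $I^2\tB'$ and is defined on $E(B)$. Let $\gamma\co B\to E(B)$ be a splitting and put $\sigma(D)=\lambda_D\circ\gamma$. By \eqref{lam}, $\sigma(D)$ is a derivation and $\eta_{B,N}(\sigma(D))=D$. Clearly $\sigma$ is $R$-linear and natural in $N$.

(ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), let $N$ be the kernel of $E(B)\to B$ and let $D(r)(b)$ be the class of $r\ot b-1\ot rb$. Then $D(r)\in\Cent_k(B,N)$ and \eqref{leib} holds. If $\eta_{B,N}(d)=D$, the map $b\mapsto 1\ot b+d(b)$ is multiplicative and $R$-linear, so it is a splitting.
\end{proof}

For forms over a field it suffices to split $J(B)$.

\begin{lemma}\label{JtoE}
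Let $k$ be a field, $S/R$ faithfully flat, and $B$ an $S/R$-form of a $k$-algebra $A$. If $J(B)\to B$ splits, then so does $E(B)\to B$.
\end{lemma}

\begin{proof}
The $S$-module $(B/B')_S\simeq(A/A')_S$ is free. Projectivity of arbitrary modules descends along faithfully flat ring extensions (\cite{RG}; see \cite{Pe} for a complete proof). So $B=B'\oplus B''$ with $B''$ a projective $R$-module. Consequently $\tB'=R\ot_kB'$ is a direct summand of the $R\ot_kR$-module $\tB$, and $\tB'\cap I^2\tB=I^2\tB'$. This means that the surjection $q\co E(B)\to J(B)$ maps $E(B)'$ bijectively onto $J(B)'$.

A splitting $\gamma$ of $J(B)$ sends $B'$ into $J(B)'$. Let $\tilde\gamma\co B\to E(B)$ be an $R$-linear lift of $\gamma$ which sends $B'$ into $E(B)'$; it exists on $B''$ by projectivity. Then $\tilde\gamma(b_1b_2)-\tilde\gamma(b_1)\tilde\gamma(b_2)$ lies in $E(B)'\cap\Ker q=0$.
\end{proof}

\section{Derivations of \'etale forms with values in a dimodule}\label{sec:main}

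\begin{blank}\label{setting}
The following data are fixed in this section.
\begin{enumerate}
\item[(i)] $A$ is a $k$-algebra.
\item[(ii)] $S$ is an \'etale covering of $R\in\kalg$.
\item[(iii)] $B$ is an $S/R$-form of $A$.
\end{enumerate}
We identify $B_S$ with $A_S$ and write $\iota\co A\to B_S$ for the map $a\mapsto a\ot1$.
\end{blank}

\subsection{Splitting over the covering}

\begin{lemma}\label{local}
{\rm (a)} The extension of $S$-algebras $J(B)_S\to B_S$ splits.

{\rm (b)} If $A$ is a finitely presented $k$-module, then $E(B)_S\to B_S$ splits.
\end{lemma}

\begin{proof}
Put $Q=S\ot_kR$ and $C=S\ot_kB$, and let $I_S$ be the kernel of the multiplication $Q\to S$. Then $C$ is a $Q$-algebra, and
\[
B_S=C/I_SC,\qquad J(B)_S=C/I_S^2C,\qquad E(B)_S=C/I_S^2C'.
\]
Since $B_S=A\ot_kS$, it is enough in each case to lift $\iota$ to a homomorphism of $k$-algebras.

The ring $T=S\ot_kS$ is \'etale over $Q$. Hence the multiplication $T\to S=Q/I_S$ lifts to a $Q$-algebra homomorphism $\theta\co T\to Q/I_S^2$. Consider the $k$-algebra homomorphism
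\[
\alpha\co A\to S\ot_kB_S=C\ot_QT,\qquad a\mapsto1\ot\iota(a).
\]
Its composite with $\Id\ot\theta\co C\ot_QT\to C/I_S^2C$ lifts $\iota$. This proves (a).

For (b), let $H$ be the $Q$-module of $k$-linear maps $f\co A\to C$ with $f(A')\subset C'$. It is the kernel of a map $\Hom_k(A,C)\to\Hom_k(A\ot_kA,C/C')$. As $A$ and $A\ot_kA$ are finitely presented and $T$ is flat over $Q$, both $\Hom$ modules and the kernel commute with $-\ot_QT$. Now $\alpha$ maps $A'$ into $C'\ot_QT$. So $\alpha=\sum f_i\ot t_i$ for finitely many $f_i\in H$ and $t_i\in T$.

Choose $q_i\in Q$ representing $\theta(t_i)$ and put $\beta=\sum q_if_i\co A\to C$. This map lifts $\iota$. Multiplicativity of $\alpha$ reads
\[
\textstyle\sum_if_i(a_1a_2)\ot t_i=\sum_{i,j}f_i(a_1)f_j(a_2)\ot t_it_j .
\]
By flatness this equation holds in $C'\ot_QT$. Applying $\Id\ot\theta\co C'\ot_QT\to C'/I_S^2C'$ gives $\beta(a_1a_2)\equiv\beta(a_1)\beta(a_2)$ modulo $I_S^2C'$.
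\end{proof}

\subsection{The obstruction to descent}
For any $R$-module $N$ the Amitsur complex
\[
0\to N\to N\ot S\xrightarrow{\ \pa\ }N\ot S\ot S\xrightarrow{\ \pa\ }N\ot S\ot S\ot S\to\cdots
\]
is exact \cite[II]{KO}. Here $\pa(v\ot s)=v\ot1\ot s-v\ot s\ot1$. If $N$ is a $(B,R)$-dimodule, this is a complex of dimodules, and we obtain a complex
\[
\mathcal C^p(N)=\Der_R\big(B,N\ot S^{\ot(p+1)}\big),\qquad p\ge0 .
\]
We denote its $1$-cocycles by $\mathcal Z^1(N)$ and its first cohomology by $\mathcal H^1(N)$.

\begin{lemma}\label{obstr}
Let $F\to B$ be an extension with kernel $N$. If $F_S\to B_S$ splits and $\mathcal H^1(N)=0$, then $F\to B$ splits.
\end{lemma}

\begin{proof}
Let $\gamma\co B\to F\ot S$ be obtained from a splitting over $S$. Then $z=\pa\circ\gamma$ is the difference of two algebra homomorphisms $B\to F\ot S\ot S$, both lifting $b\mapsto b\ot1\ot1$. It is therefore a derivation with values in $N\ot S\ot S$, and $\pa z=0$. Write $z=\pa y$ with $y\in\mathcal C^0(N)$. The map $\gamma-y$ is again an algebra homomorphism lifting $b\mapsto b\ot1$. It is killed by $\pa$, so it takes values in $F$.
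\end{proof}

\begin{lemma}\label{easy}
We have $\mathcal H^1(N)=0$ for every dimodule $N$ in each of the following cases.

{\rm (a)} $A$ is a finitely presented $k$-module.

{\rm (b)} There is an $R$-linear map $\pi\co S\to R$ with $\pi(1)=1$.
\end{lemma}

\begin{proof}
(a) The $R$-module $B$ is finitely presented by faithfully flat descent. Derivations of $B$ then commute with flat base change \cite[Prop.~1.3]{NP}, so $\mathcal C^\bullet(N)$ is the Amitsur complex of the $R$-module $\Der_R(B,N)$.

(b) For $x\in N\ot S$ we have $-(\Id\ot\pi)(\pa x)\in x+N\ot1$, where $\pi$ acts on the last factor. Every value of a cocycle $z$ has the form $\pa x$. Hence $y=-(\Id\ot\pi)\circ z$ satisfies $\pa y=z$.
\end{proof}

\subsection{Vanishing of the obstruction: Infinite-dimensional case}
We recall two cardinals; see \cite{Bl}. For $f,g\co\NN\to\NN$ write $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. The \emph{bounding number} $\bb$ is the least cardinality of a subset of $\NN^\NN$ with no upper bound for $\le^*$. The \emph{dominating number} $\dd$ is the least cardinality of a cofinal subset. One has
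\[
\aleph_1\le\bb\le\dd\le2^{\aleph_0},
\]
and Martin's axiom implies $\bb=2^{\aleph_0}$.

The next lemma is an approximate version of Lemma~\ref{easy}(b) which is valid for every \'etale covering.

\begin{lemma}\label{approx}
Let $k$ be a field, $M$ an $R$-module and $N=B\ot M$. There are maps $h_n\co\mathcal Z^1(N)\to\mathcal C^0(N)$, $n\ge1$, with the following properties.

{\rm (a)} For $z\in\mathcal Z^1(N)$ and $b\in B$ we have $(\pa h_nz)(b)=z(b)$ for all large $n$.

{\rm (b)} For every $b\in B$ there is a finite set $U(b)\subset B$ such that, if $z\in\mathcal Z^1(N)$ vanishes on $U(b)$, then $(h_nz)(b)=0$ for all $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: approximate retractions.} A finitely presented $R$-algebra is a countably presented $R$-module. Thus $S=\varinjlim F_n$ for a sequence $F_1\to F_2\to\cdots$ of finitely presented $R$-modules. We may assume that there are compatible elements $e_n\in F_n$ mapping to $1$. Evaluation at $e_n$ is a map $\Hom_R(F_n,R)\to R$. After tensoring with $S$ it becomes the evaluation $\Hom_R(F_n,S)\to S$, which is onto because it sends the canonical map to $1$. By faithful flatness there are therefore $R$-linear maps $\pi_n\co F_n\to R$ with $\pi_n(e_n)=1$.

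Given a direct system $(X_n)$ with limit $X$, say that a sequence of elements $x_n\in X_n$ \emph{represents} $x\in X$ if, for all large $n$, the element $x_n$ maps to $x_{n+1}$ and to $x$. Every $x$ is represented by some sequence, and two such sequences agree for large $n$.

\emph{Step 2: transport of derivations.} For an $S$-module $L$ we have $B\ot L=B_S\ot_SL=A\ot_kL$, and hence
\[
\Der_R(B,B\ot L)=\Der_S(B_S,B\ot L)=\Der_k(A,A\ot_kL).
\]
Let $\tau\co L\to\bar L$ be a map of $S$-modules which is merely $k$-linear. Composition with $\Id_A\ot\tau$ then defines
\[
\tau_*\co\Der_R(B,B\ot L)\to\Der_R(B,B\ot\bar L).
\]
To make this explicit, write $b\ot1=\sum_is_i\,\iota(a_i)$ and $\iota(a_i)=\sum_jb_{ij}\ot s_{ij}$ in $B_S$. Then
\begin{equation}\label{transport}
\textstyle(\tau_*z)(b)=\sum_is_i\,(\Id_A\ot\tau)\big(\sum_js_{ij}\,z(b_{ij})\big).
\end{equation}
Let $U(b)$ be the set of the $b_{ij}$. It depends neither on $z$ nor on $\tau$.

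\emph{Step 3: the maps $h_n$.} Put $L=M\ot S\ot S$ and $L_n=M\ot S\ot F_n$. These are $S$-modules through the middle factor, and $L=\varinjlim L_n$. Choose a representing sequence for each element of a $k$-basis of $L$, and extend linearly. This gives $k$-linear maps $\tau_n\co L\to L_n$ such that $(\tau_nx)$ represents $x$ for every $x\in L$. Define
\[
h_nz=-(\Id_{N\ot S}\ot\pi_n)\circ(\tau_n)_*z\ \in\ \mathcal C^0(N).
\]
Property (b) follows from \eqref{transport}.

For (a), note that the sums in \eqref{transport} are finite and the transition maps of $(L_n)$ are $S$-linear. So the sequence $((\tau_n)_*z)(b)\in N\ot S\ot F_n$ represents $z(b)$. By exactness of the Amitsur complex, $z(b)=\pa x$ for some $x=\sum v_l\ot c_l\in N\ot S$. Let $(c_{l,n})_n$ represent $c_l\in S$. The sequence $\sum v_l\ot1\ot c_{l,n}-x\ot e_n$ also represents $z(b)$. For large $n$ the two sequences agree, so
\[
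\textstyle(h_nz)(b)=x-\big(\sum\pi_n(c_{l,n})v_l\big)\ot1 .
\]
Applying $\pa$ gives $\pa x=z(b)$.
\end{proof}

\begin{prop}\label{vanish}
If $k$ is a field and $\dim_kA<\bb$, then $\mathcal H^1(B\ot M)=0$ for every $R$-module $M$.
\end{prop}

\begin{proof}
For each element $a$ of a basis of $A$, write $\iota(a)$ as a finite sum $\sum b_j\ot s_j$. By faithful flatness the set $G$ of all the $b_j$ so obtained generates the $R$-module $B$. We have $|G|<\bb$.

Let $z$ be a cocycle and let $\Theta$ be the countable set of finite sequences of positive integers. Define cocycles $z_u$, $u\in\Theta$, by
\[
z_\emptyset=z,\qquad z_{(u,n)}=z_u-\pa h_nz_u .
\]
By Lemma~\ref{approx}(a), for each $b\in G$ there is a function $f_b\co\Theta\to\NN$ such that $z_{(u,n)}(b)=0$ whenever $n\ge f_b(u)$. Since $|G|<\bb$, there is a single function $g\co\Theta\to\NN\setminus\{0\}$ such that, for each $b\in G$, we have $f_b(u)\le g(u)$ for all but finitely many $u$.

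Put $u_0=\emptyset$ and $u_{\ell+1}=(u_\ell,g(u_\ell))$, and let
\[
z_\ell=z_{u_\ell},\qquad y_\ell=h_{g(u_\ell)}z_\ell,\qquad\text{so that}\quad \pa y_\ell=z_\ell-z_{\ell+1}.
\]
The $u_\ell$ are distinct. Hence, for each $b\in G$, we have $z_\ell(b)=0$ for all large $\ell$. By $R$-linearity the same is true for each $b\in B$. By Lemma~\ref{approx}(b), also $y_\ell(b)=0$ for all large $\ell$. Thus $y=\sum_\ell y_\ell$ is a finite sum at each element of $B$. It is a derivation, and $\pa y=z_0=z$.
\end{proof}

\subsection{A section of $\eta$}

\begin{theorem}\label{main}
In the setting of\/ {\rm\ref{setting}}, assume one of the following.
\begin{enumerate}
\item[(A)] $A$ is finitely presented as a $k$-module.
\item[(B)] $k$ is a field and $\dim_kA<\bb$; for example, $A$ has countable dimension.
\item[(C)] $R$ is a direct summand of the $R$-module $S$ (for example, $S/R$ is finite), and either $A$ is perfect or $k$ is a field.
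\end{enumerate}
Then for every $(B,R)$-dimodule $N$ the map $\eta_{B,N}$ has an $R$-linear section, and these sections can be chosen naturally in $N$. In particular
\[
\Der_k(B,N)\simeq\Der_R(B,N)\oplus\Der_k\big(R,\Cent_k(B,N)\big)
\]
as $R$-modules, and every $k$-derivation of $R$ lifts to $B$.
\end{theorem}

\begin{proof}
By Proposition~\ref{crit} and \eqref{seq} it suffices to split $E(B)\to B$. In case (A) this follows from Lemmas~\ref{local}(b), \ref{obstr} and \ref{easy}(a).

In the other cases consider $J(B)\to B$. It splits over $S$ by Lemma~\ref{local}(a), and its kernel is $B\ot\Omega$. We have $\mathcal H^1(B\ot\Omega)=0$, by Proposition~\ref{vanish} in case (B) and by Lemma~\ref{easy}(b) in case (C). So $J(B)\to B$ splits by Lemma~\ref{obstr}. If $k$ is a field, Lemma~\ref{JtoE} finishes the proof. If $A$ is perfect, then $B$ is perfect by faithful flatness, and $E(B)=J(B)$.
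\end{proof}

Case (A) contains the decomposition of \cite[Th.~2.7]{NP}. Case (C) shows that for finite coverings the finiteness assumption made there on $A$ is not needed.

\begin{rem}\label{isotrivial}
The retraction hypothesis of \cite{NP} excludes many forms. Let $k$ be a field, $A\ne0$ finite-dimensional and $R$ a noetherian normal domain. Suppose that there is an $R$-linear retraction $B_S\to B$. We claim that $B$ is trivialized by a \emph{finite} \'etale covering.

The ring $S$ is a finite product of domains. As $B$ is projective, one factor $S_1$ admits a nonzero $R$-linear map $\pi\co S_1\to R$. Let $X\subset S_1$ be a finitely generated submodule spanning the fraction field of $S_1$ over that of $R$. The map $s\mapsto\pi(s\,\cdot)$ embeds $S_1$ in $\Hom_R(X,R)$. So $S_1$ is finite over $R$, and the claim follows.

For instance, the spectrum of $R=\mathbb C[x,y,z]/(x^2+y^2+z^2-1)$ is simply connected, so the hypothesis holds for $N=B$ only if $B$ is trivial. But $\Pic R\simeq\mathbb Z$. For a generator $L$, the form $\End_R(R\oplus L)$ of $M_2(\mathbb C)$ is nontrivial, since $L$ is not a square.
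\end{rem}

\section{Limits of the theorem}\label{sec:limits}

\subsection{Algebras attached to inverse systems}\label{subsec:sys}
Let $k$ be a domain and $R=k[t]$, and write $r'=dr/dt$. Take nonzero $g_0,g_1\in R$ generating the unit ideal, and put
\[
R_i=R[g_i^{-1}],\qquad K=R[(g_0g_1)^{-1}],\qquad S=R_0\times R_1 .
\]
Then $S/R$ is an \'etale covering and $R_0\cap R_1=R$.

Let $\Lambda$ be an infinite directed poset with least element $0$. Let $(V_\lambda)_{\lambda\in\Lambda}$ be an inverse system of free $k$-modules with $V_0=k$. Suppose given two $K$-linear automorphisms $\phi_0,\phi_1$ of the system $(V_\lambda\ot_kK)$, both equal to the identity at $\lambda=0$. The $R$-modules
\[
W_\lambda=\{w\in V_\lambda\ot_kK:\ \phi_i(w)\in V_\lambda\ot_kR_i\ \text{ for }i=0,1\}
\]
form an inverse system with $W_0=R$. Let $\mathcal I\subset R$ be the image of $\varprojlim W_\lambda\to W_0$. It is an ideal.

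\begin{lemma}\label{encode}
There is a unital associative $k$-algebra $A$ with centre $k$, free of rank $|\Lambda|+\sum\operatorname{rank}V_\lambda$, and an $S/R$-form $B$ of $A$ with the following property. If $d/dt$ lifts to $B$, then $r'\in\mathcal I$ for all $r\in\mathcal I$.
\end{lemma}

\begin{proof}
Let
\[
B=R1\oplus Re_\infty\oplus\bigoplus_{\mu\le\lambda}Re_{\mu\lambda}\oplus\bigoplus_\lambda W_\lambda .
\]
The product is defined as follows. The element $1$ is the identity, $e_\infty^2=e_\infty$ and $e_{\nu\mu}e_{\mu\lambda}=e_{\nu\lambda}$. For $w\in W_\lambda$ we set $we_\infty=w$, and $e_{\mu\lambda}w$ is the image of $w$ in $W_\mu$. All other products are zero. This is the algebra of an $R$-linear category with a unit adjoined, so it is associative. Put $e_\lambda=e_{\lambda\lambda}$. Define $A$ in the same way from $k$ and $(V_\lambda)$.

A central element of $A$ commutes with all the idempotents, so it has the form $c1+c_\infty e_\infty+\sum c_\lambda e_\lambda$. Commuting with the $e_{0\lambda}$ and with $V_0$ forces $c_\lambda=c_0=c_\infty$ for all $\lambda$. These coefficients vanish because $\Lambda$ is infinite. Thus the centre is $k$.

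Localization commutes with finite intersections, so $\phi_i$ induces an isomorphism of inverse systems $(W_\lambda\ot R_i)\simeq(V_\lambda\ot_kR_i)$. Hence $B$ is an $S/R$-form of $A$.

Now let $d$ lift $d/dt$. For $a,b\in\Lambda\cup\{\infty\}$ and $x\in e_aBe_b$, put $\delta(x)=e_ad(x)e_b$. Then $\delta(rx)=r'x+r\delta(x)$, and $\delta(xy)=\delta(x)y+x\delta(y)$ for $y\in e_bBe_c$. Write $\delta(e_{\mu\lambda})=p_{\mu\lambda}e_{\mu\lambda}$ with $p_{\mu\lambda}\in R$. The Leibniz rule gives $p_{0\lambda}=p_{0\mu}+p_{\mu\lambda}$. On $W_\lambda=e_\lambda Be_\infty$ define $\nabla_\lambda=\delta+p_{0\lambda}$. Then
\[
\nabla_\mu(e_{\mu\lambda}w)=e_{\mu\lambda}\big(\delta(w)+(p_{\mu\lambda}+p_{0\mu})w\big)=e_{\mu\lambda}\nabla_\lambda(w).
\]
So the $\nabla_\lambda$ act on $\varprojlim W_\lambda$, and $\nabla_0$ preserves $\mathcal I$. Since $\nabla_0(r)=r'+r\nabla_0(1)$, the lemma follows.
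\end{proof}

\subsection{Algebras of large dimension}

\begin{prop}\label{large}
Let $k$ be any field, $R=k[t]$ and $S=R[(t-1)^{-1}]\times R[t^{-1}]$. There is a unital associative $k$-algebra $A$ of dimension $\dd$ with centre $k$, and an $S/R$-form $B$ of $A$, such that $d/dt$ does not lift to $B$. In particular $\eta_{B,B}$ is not surjective.
\end{prop}

\begin{proof}
We use \S\ref{subsec:sys} with $g_0=t-1$ and $g_1=t$. Thus the elements of $R_i$ have no pole at $t=i$.

Let $\Lambda\subset\NN^\NN$ be a set of cardinality $\dd$, ordered pointwise, which contains $0$, is closed under pointwise maxima, and contains an everywhere larger function for each element of $\NN^\NN$. One obtains it from a cofinal set for $\le^*$ by adding $0$ and closing under finite modifications and maxima.

Let $\Sigma$ be the tree consisting of the empty sequence and all finite sequences $u=(u_1,\dots,u_\ell)$ of positive integers with $u_1=1$. Write $|u|$ for the length of $u$. For $f\in\Lambda$ put
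\[
\Sigma_f=\{u\in\Sigma:\ u_j\le f(j)\text{ for }1\le j\le|u|\}.
\]
This is a finitely branching subtree, and $\Sigma_0=\{\emptyset\}$. Let $V_f$ be the space of finitely supported functions $\Sigma_f\to k$, with restrictions as transition maps. For a $K$-valued function $w$ on $\Sigma_f$ or on $\Sigma$, define $\phi_iw$ by
\[
(\phi_iw)(u,n)=w(u,n)+(t-i)^{-n}w(u)\qquad\text{if }|u|\equiv i\bmod2,
\]
all other values being those of $w$. The map $\phi_i$ preserves finite support on $\Sigma_f$ and commutes with restrictions. It is invertible because $(\phi_i-\Id)^2=0$.

An element of $\varprojlim W_f$ is a function $w\co\Sigma\to K$ which has finite support on every $\Sigma_f$, and for which $\phi_iw$ has values in $R_i$ for $i=0,1$. Suppose that $w(u)\ne0$ for some $u\ne\emptyset$, and let $i\equiv|u|\bmod2$. For large $n$ the function $(t-i)^{-n}w(u)$ has a pole at $i$, and this forces $w(u,n)\ne0$. Repeating the argument, we find infinitely many elements of the support of $w$ on one branch of $\Sigma$. That branch lies in some $\Sigma_f$, a contradiction.

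So $w$ is supported at $\emptyset$. The remaining conditions are $w(\emptyset)\in R$ and $t^{-1}w(\emptyset)\in R_0$. Hence $\mathcal I=tR$. As $t'=1\notin\mathcal I$, Lemma~\ref{encode} applies.
\end{proof}

\begin{cor}
If $\bb=\dd$, for instance under Martin's axiom, the bound in Theorem~{\rm\ref{main}(B)} is optimal over every field. If ZFC is consistent, it does not decide whether \eqref{seq} is right exact for all \'etale forms of all algebras of dimension $\aleph_1$ over fields.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{large}. For the second, the continuum hypothesis gives $\dd=\aleph_1$, whereas Martin's axiom with $2^{\aleph_0}>\aleph_1$ gives $\bb>\aleph_1$.
\end{proof}

\subsection{Base rings which are not fields}

\begin{prop}\label{ring}
Let $k$ be a noetherian domain which is not a field. There is a unital associative $k$-algebra $A$ with centre $k$, free of countable rank, and an \'etale form $B$ of $A$ over $k[t]$ to which $d/dt$ does not lift.
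\end{prop}

\begin{proof}
Let $p\in k$ be a nonzero nonunit. We use \S\ref{subsec:sys} with $g_0=1-pt$, $g_1=p$ and $\Lambda=\NN$. For $n\ge1$ let $V_n=k^2$. The transition maps are $(a,b)\mapsto(a,pb)$ from $V_{n+1}$ to $V_n$, and $(a,b)\mapsto a$ from $V_1$ to $V_0$. Let $\phi_0=\Id$, and let
\[
\phi_1(a,b)=(a,\ b+p^{-n}g_0^{-1}a)\quad\text{on }V_n\ot_kK,\ n\ge1 .
\]
These maps commute with the transition maps.

An element of $\varprojlim W_n$ is a sequence $(a,b_n)$ with $a\in R$, $b_n\in R_0$, $b_n=pb_{n+1}$ and $b_n+p^{-n}g_0^{-1}a\in R_1$. Now $p$ is a nonunit of the noetherian domain $R_0$, so all $b_n$ vanish by Krull's intersection theorem. What remains is the condition $g_0^{-1}a\in R_0\cap R_1=R$. Hence $\mathcal I=g_0R$. This ideal does not contain $g_0'=-p$, and Lemma~\ref{encode} applies.
\end{proof}

\subsection{Faithfully flat coverings}

\begin{prop}\label{flat}
Let $A$ be a finite-dimensional algebra over a field $k$. The following are equivalent.
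\begin{enumerate}
\item[(i)] The group scheme $G=\bAut(A)$ is smooth.
\item[(ii)] The conclusion of Theorem~{\rm\ref{main}} holds for every $R\in\kalg$, every faithfully flat $S/R$ and every $S/R$-form of $A$.
\item[(iii)] Whenever $R$ is smooth over $k$ and $S/R$ is faithfully flat and finitely presented, every $k$-derivation of $R$ lifts to every $S/R$-form of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). The affine $R$-scheme $\mathbf{Isom}(A_R,B)$ becomes $G_S$ over $S$, so it is smooth and surjective over $\Spec R$. Such a scheme has a point over some \'etale covering of $R$ \cite[17.16.3]{EGA}. Thus Theorem~\ref{main}(A) applies. The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $n=\dim A$ and let $m\in Y=\Hom_k(A\ot_kA,A)$ be the product of $A$. Its stabilizer in $\GL(A)$ is $G$. Its orbit $X$ is a smooth locally closed subscheme of $Y$ of dimension $n^2-\dim G$, and $\GL(A)\to X$ is faithfully flat \cite[II, \S5 and III, \S3]{DG}. Let $\Spec R$ be an affine neighbourhood of $m$ in $X$, with preimage $\Spec S$ in $\GL(A)$. The tautological product on $A\ot_kR$ defines an $S/R$-form $B$ of $A$.

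A tangent vector $v\in T_mX\subset Y$ is the value at $m$ of some $\xi\in\Der_k(R)$. A lift of $\xi$ to $B$ has the form $\Id\ot\xi+f$ with $f\in\End_k(A)\ot_kR$. Evaluate its Leibniz rule at the point $m$. With $f_m$ the value of $f$ there, we get
\[
v(a_1,a_2)=f_m(a_1)a_2+a_1f_m(a_2)-f_m(a_1a_2).
\]
So $T_mX$ lies in the image of a linear map $\End_k(A)\to Y$ with kernel $\Der_k(A)=\operatorname{Lie}G$. Therefore $\dim\operatorname{Lie}G\le\dim G$, and $G$ is smooth.
\end{proof}

Condition (i) always holds in characteristic $0$. It fails in characteristic $p$ for $A=k[x]/(x^p)$: the derivation $d/dt$ does not lift to the form $k[t][x]/(x^p-t)$.

\section{Applications}

\subsection{Algebra derivations}
A $k$-algebra $A$ is \emph{central} if the canonical map $k\to\Cent_k(A,A)$ is bijective.

\begin{cor}\label{algder}
Let $A$ be a perfect central algebra of dimension less than $\bb$ over a field $k$, and let $B$ be any \'etale form of $A$ over $R$. Then $\Cent_k(B,B)=R$, and
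\[
0\to\Der_R(B)\to\Der_k(B)\to\Der_k(R)\to0
\]
is an exact sequence of Lie algebras which splits as a sequence of $R$-modules.
\end{cor}

\begin{proof}
In view of Theorem~\ref{main} we only have to compute the centroid. Let $S/R$ trivialize $B$ and let $\chi\in\Cent_k(B,B)$. Since $B$ is perfect, $\chi$ is $R$-linear. Expand $\chi_S|_A\co A\to A\ot_kS$ along a $k$-basis of $S$. Each component lies in $\Cent_k(A,A)=k$. Evaluation at one nonzero element of $A$ shows that almost all components vanish. So $\chi_S$ is multiplication by some $s\in S$. The elements $s\ot1$ and $1\ot s$ act in the same way on the faithful $S\ot S$-module $B\ot S\ot S$, whence $s\in R$.
\end{proof}

The corollary applies to all central simple algebras of countable dimension, such as $\mathfrak{sl}_\infty$ and the Witt and Weyl algebras over $\mathbb C$. We do not claim that the section preserves brackets. For forms given by constant cocycles, a section which does is constructed in \cite[\S4]{P}.

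\subsection{Lie algebras and associative algebras}
Let $B$ be a Lie algebra over $R$ and $N$ a $B$-module, made into a dimodule by $v\cdot b=-b\cdot v$. Alternatively, let $B$ be associative and $N$ a bimodule. In both cases the actions are assumed $R$-bilinear, so inner derivations are $R$-linear. Write $H^1_k$ and $H^1_R$ for derivations modulo inner ones, over $k$ and over $R$. Under any of the hypotheses of Theorem~\ref{main} we obtain
\[
H^1_k(B,N)\simeq H^1_R(B,N)\oplus\Der_k\big(R,\Cent_k(B,N)\big).
\]
Combined with Proposition~\ref{flat}, this frees \cite[Prop.~3.2]{NP} from its conditions on the covering.

\begin{cor}
Let $\g$ be a finite-dimensional semisimple Lie algebra over a field $k$ of characteristic $0$. Let $S/R$ be faithfully flat, $B$ an $S/R$-form of $\g$, and $N$ a $B$-module such that $N_S$ is a locally finite $\g$-module. Then
\[
H^1_k(B,N)\simeq\Der_k\big(R,\Cent_k(B,N)\big).
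\]
\end{cor}

\begin{proof}
The decomposition above holds by Proposition~\ref{flat}. As in \cite[Lemma~3.1]{NP}, Whitehead's lemma gives $H^1_S(\g_S,N_S)=0$. Since $B$ is a finitely presented $R$-module, this group is $H^1_R(B,N)\ot S$. Hence $H^1_R(B,N)=0$.
\end{proof}

\end{document}
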